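# A short proof of the Dao–Nguyen continuity theorem for unbounded obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao and Nguyen proved that the largest plurisubharmonic minorant of an unbounded superharmonic obstacle is continuous, and is a supremum of minorants continuous up to the boundary, provided the domain has a suitable biholomorphic deformation. They construct these minorants by cutting, smoothing and gluing, and then deduce continuity. We give a shorter proof that runs in the opposite direction. Continuity comes first, by translating the deformation, and the minorants are then given by an explicit formula. No smoothing or cutting is needed, and one hypothesis is weakened.

## 1. The theorem

Let $\Omega\subset\mathbb C^n$ be bounded and open. Let $\varphi:\overline\Omega\to(-\infty,+\infty]$ be continuous, superharmonic on $\Omega$, and not identically $+\infty$ on any component, so that $\varphi\in L^1_{\rm loc}(\Omega)$. We write psh for plurisubharmonic and $C(X)$ for the real-valued continuous functions on $X$. Put
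$$
A=\{\varphi=+\infty\},\qquad
G=\sup\{v\in \mathrm{PSH}(\Omega): v\le\varphi \text{ on }\Omega\},
$$
$$
\mathcal C=\{v\in \mathrm{PSH}(\Omega)\cap C(\overline\Omega): v\le\varphi\text{ on }\overline\Omega\}.
$$
Let $\mathcal N$ consist of the members of $\mathcal C$ that extend to continuous psh functions on a neighbourhood of $\overline\Omega$. For $f\in C(\partial\Omega)$, the Perron–Bremermann envelope is
$$
\mathrm{PB}_f=\sup\Big\{v\in \mathrm{PSH}(\Omega):\ \limsup_{\Omega\ni z\to\xi}v(z)\le f(\xi)\text{ for all }\xi\in\partial\Omega\Big\}.
$$

A *barrier* at $\xi\in\partial\Omega$ is a function $\theta\in \mathrm{PSH}(\Omega)\cap C(\overline\Omega)$ with $\theta(\xi)=0$ and $\theta<0$ on $\overline\Omega\setminus\{\xi\}$. It is a *neighbourhood barrier* if it extends to a continuous psh function near $\overline\Omega$.

A *deformation* is a continuous family $\Phi_t$, $0\le t<t_0$, of biholomorphic maps defined on a fixed neighbourhood of $\overline\Omega$, with $\Phi_0=\mathrm{id}$. For each $z\in\Omega$, the point $\Phi_t^{-1}(z)$ is required to be defined for small $t$ and real analytic in $t$ near $0$. The *cluster set* of the deformation is
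$$
S=\{\xi:\ \text{there are } t_j\downarrow0 \text{ and } y_j\in\overline\Omega\cap\Phi_{t_j}(\partial\Omega)\text{ with } y_j\to\xi\}.
$$
It is closed by a diagonal argument. It lies in $\partial\Omega$ because $\Phi_t\to\mathrm{id}$ uniformly on $\overline\Omega$.

**Theorem.** *Let $\Phi_t$ be a deformation satisfying the following conditions.*

**(D1′)** *If $t_j\downarrow0$, if $x_j\in\Omega$ tend to a point of $A\cap\partial\Omega$, and if $y_j=\Phi_{t_j}(x_j)\in\overline\Omega\setminus A$, then $\limsup_j \varphi(x_j)/\varphi(y_j)\le1$.*

**(D2)** *$S\cap A=\varnothing$, and every point of $S$ has a barrier.*

*Then:*

**(a)** *$G$ is finite and continuous on $\Omega$.*

**(b)** *$G=\sup_{v\in\mathcal C}v$ on $\Omega$. If the barriers in (D2) are neighbourhood barriers, then also $G=\sup_{v\in\mathcal N}v$ on $\Omega$.*

**(c)** *If $f_j\in C(\partial\Omega)$ increase pointwise to $\varphi$ on $\partial\Omega$, then $\mathrm{PB}_{f_j}\uparrow G$ locally uniformly on $\Omega$.*

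The main theorem of Dao and Nguyen [1, Theorem 1.4] is this statement with (D1′) replaced by
$$
\limsup_j\big(\varphi(x_j)-\varphi(y_j)\big)\le0 \tag{D1}
$$
for the same sequences. Along these sequences $\varphi(y_j)\to+\infty$, so (D1) implies (D1′). Thus the theorem above contains theirs. For the same reason, (D1′) is unaffected by adding a constant to $\varphi$.

## 2. Previous work and what is new

Walsh [9] introduced the use of small translations to prove continuity of psh envelopes with continuous boundary values. Nguyen [4] treated $\varphi=-\log|f|$, where $f$ defines a union of hyperplanes through the origin, using dilations and holomorphic hulls. Deformations of the above kind appear in work on psh approximation [5, 6]. Under different hypotheses, unbounded envelopes have been studied with Jensen measures [7, 8] and with analytic discs [2].

To my knowledge, the only previous proof of [1, Theorem 1.4] is the original one. It proves (b) first. At that stage $G\circ\Phi_t^{-1}$ is not known to be continuous, so it has to be smoothed. This requires an auxiliary open set $Q\Subset\Phi_t(\Omega)$ whose boundary meets $\overline\Omega$ only near $S$. One then needs a convolution that stays almost below the obstacle, a gluing along $\partial Q$, and a further argument for neighbourhood barriers [1, Lemmas 2.4, 2.5(i), 3.2].

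The new point is that this whole construction can be omitted if (a) is proved first. The inequalities that allow a transported envelope to be pasted into a competitor for $G$ form an open condition on the transporting map. They therefore survive when $\Phi_t$ is replaced by a small translate $\Phi_t+h$. This makes Walsh's idea applicable, although $G$ may be unbounded and barriers are available only on $S$. Once $G$ is continuous, the pasted competitor is itself the continuous minorant required in (b).

The barrier minorant, the sequence argument in Step 2, the use of non-thinness, and Step 5 have counterparts in [1]. All are proved below, and no result of [1] is used.

We assume only the following textbook facts [3, Chapter 2]:

- the sub-mean inequality and the maximum principle;
- plurisubharmonicity is local, and is preserved by finite maxima and holomorphic substitutions;
- the upper semicontinuous regularization of the supremum of a family of psh functions, locally uniformly bounded above, is psh.

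We also need the classical fact that a segment is not thin at its endpoint. A proof is included for completeness.

**Lemma.** *If $s$ is subharmonic near $0\in\mathbb C$, $c\in\mathbb R$, and $s(t)\le c$ for all small $t>0$, then $s(0)\le c$.*

*Proof.* After normalizing, $c=0$, $s$ is subharmonic and at most $1$ near the closed unit disc, and $s\le0$ on $(0,1]$. On the disc slit along $[0,1)$, the harmonic function $H(\zeta)=2\operatorname{Re}\big((-\zeta)^{1/3}\big)$ satisfies $|\zeta|^{1/3}\le H\le2|\zeta|^{1/3}$. For $\delta>0$, the maximum principle gives $s+\delta\log|\zeta|\le H$ there. Letting $\delta\to0$, we get $s(\zeta)\le2|\zeta|^{1/3}$ for $0<|\zeta|<1$. The sub-mean inequality on small circles gives $s(0)\le0$. ∎

## 3. Proof of the theorem

Adding a constant, assume $\varphi\ge1$. By the sub-mean inequality and $\varphi\in L^1_{\rm loc}$, the psh minorants of $\varphi$ are locally uniformly bounded above. So the regularization $G^*$ is psh, and $G^*\le\varphi$ because $\varphi$ is continuous. Hence $G=G^*$ is psh and finite, with $1\le G\le\varphi$.

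Fix $\lambda\in(0,1)$. For $\xi\in S$, condition (D2) provides a barrier $\theta$ at $\xi$ and a number $c$ with $\lambda\varphi(\xi)<c<\varphi(\xi)$. Since $\theta<0$ on the compact set $\{\varphi\le c\}$, we have $c+M\theta\le\varphi$ on $\overline\Omega$ for large $M$. Also $c+M\theta>\lambda\varphi$ near $\xi$. As $S$ is compact, the maximum of the constant $1$ and finitely many such functions gives
$$
b\in\mathcal C\quad\text{with}\quad b>\lambda\varphi\ \text{ on } S. \tag{1}
$$
If the barriers are neighbourhood barriers, then $b$ is continuous and psh on an open set $W\supset\overline\Omega$. Otherwise put $W=\overline\Omega$.

Call a pair $(x,y)\in\overline\Omega\times\overline\Omega$ *bad* if
$$
x\in\Omega\ \text{ and }\ \lambda G(x)\ge\varphi(y),
\qquad\text{or}\qquad
x\in\partial\Omega\ \text{ and }\ \lambda\varphi(x)\ge b(y).
$$
The bad pairs form a compact set. Indeed, a limit $(x,y)$ of bad pairs with $x\in\Omega$ is bad because $G$ is upper semicontinuous. A limit with $x\in\partial\Omega$ is bad because every bad pair satisfies the closed condition $\lambda\varphi(x)\ge b(y)$.

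Call a biholomorphic map $\Phi$, defined near $\overline\Omega$, *good* if its graph contains no bad pair.

**Step 1. A good map gives a competitor.** Let $\Phi$ be good, put $D=\Phi(\Omega)$, and define
$$
v_\Phi=\begin{cases}\max\{b,\ \lambda G\circ\Phi^{-1}\}&\text{on } W\cap D,\\ b&\text{on } W\setminus D.\end{cases} \tag{2}
$$
If $y\in\overline\Omega\cap\partial D$, then $y=\Phi(x)$ with $x\in\partial\Omega$, so $\lambda\varphi(x)<b(y)$. By continuity of $\varphi$ and $b$, we have $\lambda G\circ\Phi^{-1}\le\lambda\varphi\circ\Phi^{-1}<b$ at the points of $W\cap D$ near $y$. Consequently:

$(*)$ *Every point of $\overline\Omega$ has a neighbourhood in $W$ that lies in $D$, or on which $v_\Phi=b$.*

Hence $v_\Phi$ is psh on $\Omega$. Goodness also gives $\lambda G\circ\Phi^{-1}<\varphi$ on $\overline\Omega\cap D$, so $v_\Phi\le\varphi$ on $\overline\Omega$. By the definition of $G$,
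$$
\lambda G(x)\le v_\Phi(\Phi(x))\le G(\Phi(x))\qquad\text{whenever } x,\Phi(x)\in\Omega. \tag{3}
$$

**Step 2. $\Phi_t$ is good for all small $t>0$.** Otherwise there are $t_j\downarrow0$ and bad pairs $(x_j,y_j)$ with $y_j=\Phi_{t_j}(x_j)$. Along a subsequence, $x_j$ and $y_j$ tend to the same point $a$, and $(a,a)$ is bad. Since $\lambda G<\varphi$ on $\Omega$, it follows that $a\in\partial\Omega$ and $\lambda\varphi(a)\ge b(a)$. By (1), $a\notin S$.

By the definition of $S$, we therefore have $x_j\in\Omega$ for all large $j$. For these $j$, badness gives
$$
\varphi(y_j)\le\lambda G(x_j)\le\lambda\varphi(x_j).
$$
As $G$ is finite, $y_j\notin A$. In the limit, $\varphi(a)\le\lambda\varphi(a)$, so $a\in A$. But $\varphi(x_j)/\varphi(y_j)\ge1/\lambda>1$, which contradicts (D1′).

**Step 3. Proof of (a).** Fix $z\in\Omega$ and put $\gamma(t)=\Phi_t^{-1}(z)$. For each small $t>0$, we have $\gamma(t)\in\Omega$, and the compact graph of $\Phi_t|_{\overline\Omega}$ is disjoint from the compact set of bad pairs. So $\Phi_t+h$ is good for all sufficiently small $h\in\mathbb C^n$. Applying (3) to this map at $x=\gamma(t)$ gives $\lambda G(\gamma(t))\le G(z+h)$. Letting $h\to0$ with $t$ fixed, we obtain
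$$
\lambda G(\gamma(t))\le\liminf_{y\to z}G(y)\qquad\text{for all small }t>0.
$$
The real analytic curve $\gamma$ extends holomorphically to a disc about $0$, with $\gamma(0)=z$. Thus $G\circ\gamma$ is subharmonic near $0$, and the Lemma gives $\lambda G(z)\le\liminf_{y\to z}G(y)$. Since $\lambda<1$ was arbitrary, $G$ is lower semicontinuous. Being psh, it is continuous.

**Step 4. Proof of (b).** Since $G$ is continuous, $(*)$ shows that $v_{\Phi_t}\in\mathcal C$ for small $t>0$. If the barriers are neighbourhood barriers, then $W$ is open, and $(*)$ shows that $v_{\Phi_t}\in\mathcal N$. By (3) and (a),
$$
G(z)\ge v_{\Phi_t}(z)\ge\lambda G(\gamma(t))\longrightarrow\lambda G(z)\qquad(t\downarrow0).
$$
Letting $\lambda\uparrow1$ proves both assertions.

**Step 5. Proof of (c).** If $v$ is a competitor for $\mathrm{PB}_{f_j}$, then $v-\varphi$ is subharmonic with boundary upper limits at most $f_j-\varphi\le0$. So $v\le\varphi$ by the maximum principle. Hence $\mathrm{PB}_{f_j}\le\mathrm{PB}_{f_{j+1}}\le G$.

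Given $z\in\Omega$ and $\varepsilon>0$, parts (a) and (b) give $v\in\mathcal C$ with $v>G-\varepsilon$ on a neighbourhood $U$ of $z$. The relatively open sets $\{f_j>v-\varepsilon\}$ increase and cover the compact set $\partial\Omega$, so they equal $\partial\Omega$ for large $j$. For these $j$,
$$
G-2\varepsilon<v-\varepsilon\le\mathrm{PB}_{f_j}\le G\qquad\text{on }U.
$$
Finitely many such sets $U$ cover any compact subset of $\Omega$. This proves (c). ∎

**Remark.** For a given deformation, (D1′) can hold while (D1) fails. On the unit ball of $\mathbb C^3$, take $\varphi=(|z_1|^2+|z_2|^2)^{-1}$, which is superharmonic because it is the Newton kernel of $\mathbb R^4$. Let $\Phi_t(z)=(1+t)z$. Then $S=\varnothing$ and $\varphi=(1+t)^2\,\varphi\circ\Phi_t$, so (D1′) and (D2) hold. For small $t>0$, the point $x=(t,0,1-2t)$ and its image $\Phi_t(x)$ lie in the ball, and $\varphi(x)-\varphi(\Phi_t(x))\sim2/t$. So (D1) fails.
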